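\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\QED}{{\bf QED}\medskip}

\title{\bf A short proof of the free commutator formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a,b$ be free elements of a non-commutative probability space, and let
$c=i(ab-ba)$. A theorem of Nica and Speicher expresses the $R$-transform of
$c$ through the even free cumulants of $a$ and $b$. We give a short proof of
this theorem in full generality. The idea is to subtract scalar power series
from $a$ and $b$, which does not change $c$, so as to make them orthogonal to
the resolvent of $c$. One expansion by the moment-cumulant formula then gives
a closed system of equations in which no odd cumulant occurs.
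\end{abstract}

\section{Introduction and presentation of the result}

This paper gives a simple proof of the formula of Nica and Speicher
\cite{NS98} for the distribution of the commutator of two free random
variables.

The framework is a {\em non-commutative probability space} $(\A,\varphi)$,
that is, a unital complex algebra together with a linear functional
satisfying $\varphi(1)=1$. Neither positivity nor traciality is assumed. The
distribution $\mu_a$ of $a\in\A$ is described by the moments $\varphi(a^n)$,
or equivalently by the free cumulants $\kappa_n(a)$. It is called {\em even}
if the odd moments vanish. Sums of free variables correspond to sums of their
cumulant series, and products to the boxed convolution of these series, which
we write as $\star$. (The definitions are recalled in Section 2.) The
commutator is governed by the same operation $\star$, applied to the even
cumulants alone.

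\head{1.1 Notations.} For $a\in\A$ we put
\[
M(\mu_a)=\sum_{n\ge1}\varphi(a^n)z^n,\qquad
R(\mu_a)=\sum_{n\ge1}\kappa_n(a)z^n,\qquad
R_E(\mu_a)=\sum_{n\ge1}\kappa_{2n}(a)z^n .
\]
We also put $Zeta=\sum_{n\ge1}z^n$. All series in this paper are formal.

\head{1.2 Theorem (\cite{NS98}, Theorem 1.2).} Let $a,b$ be free in
$(\A,\varphi)$, and let $c=i(ab-ba)$. Then $\mu_c$ is even, and
\begin{equation}\label{main}
R_E(\mu_c)=2\,\bigl(R_E(\mu_a)\star R_E(\mu_b)\star Zeta\bigr).
\end{equation}

The proof in \cite{NS98} has two halves. The first removes the odd cumulants
of $a$ and $b$ by a sign-reversing involution, which calls for a geometric
study of generalized Kreweras complements. The second treats even $a$ and $b$
with the theory of $R$-diagonal pairs from \cite{NSR} and a bijection between
even non-crossing partitions and intervals of non-crossing partitions. A
textbook account of the even case is in \cite{NSbook}, Lecture 15. Ejsmont
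and Lehner \cite{EL} gave a new proof of the cancellation, valid for sums of
commutators. They use the formula for cumulants with products as arguments
and another involution, and the even case remains a separate step. There are
also systems of equations for the commutator coming from random matrices
\cite{Va}, and matrix fixed point equations for arbitrary polynomials in free
variables \cite{BMS,LS}; these take the full distributions of $a$ and $b$ as
input. An analogue of the theorem for expected characteristic polynomials was
proved by Campbell \cite{Ca}, using Weingarten calculus and immanants.

The proof given here treats all $a,b$ at once. It uses no involution, no
$R$-diagonality and no cumulants of products. It rests on the observation
that $c$ does not change when scalars are subtracted from $a$ and $b$,
{\em even if these scalars depend on $z$}. With $W=(1-zc)^{-1}$, we may
therefore replace $a,b$ by shifted variables $x,y$ such that
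\[
\varphi(xW)=\varphi(yW)=0 .
\]
Now expand $\varphi(xWx)$ and $\varphi(xWy)$ according to the block of the
first letter. Every block of odd size leaves a gap with zero expectation, and
the blocks of even size add up to $R_E(\mu_a)$. The equations obtained in
this way are those which characterize the right-hand side of (\ref{main}).

Expanding by the first block is a standard device, due to Speicher \cite{S}.
Raj Rao and Speicher \cite{RS} applied it to auxiliary moment series in order
to treat the product $ab$, and their argument is the closest to ours in
method. A related system of auxiliary series, built from Boolean cumulants,
is used for the anti-commutator in \cite{FMNS}. The step which to our
knowledge is new is the centring with respect to $W$.

Section 2 recalls the basic properties of free cumulants and the known
functional equations for $\star$. We include a proof of the latter, so that
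nothing about $\star$ is assumed beyond its definition. Section 3 contains
the centring and the expansion, and Theorem 1.2 is deduced in Section 4.

\section{Preliminaries}

\head{2.1 Free cumulants.} Let $NC(n)$ be the set of non-crossing partitions
of $\{1,\dots,n\}$, ordered by refinement. The free cumulants are the
multilinear functionals $\kappa_n$ on $\A$ determined by
\begin{equation}\label{mc}
\varphi(x_1\cdots x_n)=\sum_{\pi\in NC(n)}\ \prod_{B\in\pi}
\kappa_{|B|}(x_j: j\in B),
\end{equation}
and $\kappa_n(a)$ stands for $\kappa_n(a,\dots,a)$. The only result on
freeness that we quote is the vanishing of mixed cumulants (\cite{S};
\cite{NSbook}, Lecture 11): if $a,b$ are free, $n\ge2$ and
$x_1,\dots,x_n\in\{1,a,b\}$, then $\kappa_n(x_1,\dots,x_n)=0$ unless all the
$x_j$ are $a$ or all are $b$. Since rotations preserve $NC(n)$, it follows
from (\ref{mc}) that $\varphi$ is a trace on the unital algebra generated by
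$a$ and $b$.

\head{2.2 Expansion by the first block.} The {\em gaps} of a set
$B=\{1=j_1<\dots<j_k\}\subseteq\{1,\dots,n\}$ are the possibly empty
intervals $\{j: j_l<j<j_{l+1}\}$, $1\le l\le k$, where $j_{k+1}=n+1$. To
choose a partition in $NC(n)$ having $B$ as a block is to choose a
non-crossing partition of each gap. Hence (\ref{mc}) gives
\begin{equation}\label{first}
\varphi(x_1\cdots x_n)=\sum_{B\ni1}\kappa_{k}(x_{j_1},\dots,x_{j_k})
\prod_{l=1}^{k}\varphi(x_{j_l+1}\cdots x_{j_{l+1}-1}).
\end{equation}
For a single variable $c$ this is the familiar relation
\begin{equation}\label{RM}
[R(\mu_c)](zw)=w-1,\qquad\text{where } w=1+M(\mu_c).
\end{equation}

\head{2.3 Definitions.}

1) Place $\pi\in NC(n)$ on the black letters of the word
$(\bullet\circ)^n$. The {\em Kreweras complement} $K(\pi)$ is the coarsest
partition of the white letters such that $\pi\cup K(\pi)$ is non-crossing.
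The map $K$ is an order-reversing bijection of $NC(n)$ (\cite{K}).

2) Let $\Theta=z\,\C[[z]]$. For $f=\sum f_nz^n$ and $g=\sum g_nz^n$ in
$\Theta$, one defines
\[
f\star g=\sum_{n\ge1}z^n\sum_{\pi\in NC(n)}\
\prod_{B\in\pi}f_{|B|}\prod_{B\in K(\pi)}g_{|B|}.
\]
This operation is known to be associative; we simply read triple products
from left to right. We write $\hat f(z)=f(z)/z$.

\medskip
The next lemma is known: part 1) is from \cite{S}, and part 2) is a form of
the identities used in \cite{NSF} to derive the $S$-transform.

\head{2.4 Lemma.} Let $f,g,h,u\in\Theta$.

1) If $m\in\Theta$ satisfies $m=h(u(1+m))$, then $m=(h\star Zeta)(u)$.

2) If $s,t\in\Theta$ satisfy $s=u\,\hat g(t)$ and $t=u\,\hat f(s)$, then
$f(s)=(f\star g)(u)$.

\head{Proof.} As $u(0)=0$, the equations determine the coefficients of $m$,
respectively of $s$ and $t$, recursively. It is therefore enough to exhibit a
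solution with the stated property for $u=z$, and then to substitute $u$ for
$z$.

1) The $n$-th coefficient of $m=h\star Zeta$ is
$\sum_{\pi\in NC(n)}\prod_{B\in\pi}h_{|B|}$. Splitting off the first block as
in 2.2 gives $m=h(z(1+m))$.

2) Call a partition of an alternating word in $\bullet,\circ$ {\em maximal}
if it is maximal among the non-crossing partitions with one-coloured blocks.
Its weight is the product of $f_{|B|}$ over the black blocks and of $g_{|B|}$
over the white ones. Since $K$ is strictly order-reversing, the maximal
partitions of $(\bullet\circ)^n$ are exactly the $\pi\cup K(\pi)$. So their
total weight is the $n$-th coefficient of $f\star g$.

Let $s_n$ and $t_n$ be the total weights of the maximal partitions of
$\circ(\bullet\circ)^{n-1}$ and of $\bullet(\circ\bullet)^{n-1}$, and put
$s=\sum s_nz^n$, $t=\sum t_nz^n$. In these two words a maximal partition
joins the first letter to the last, because merging their blocks never
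creates a crossing.

Now fix a set $B$ of $k$ black letters of $(\bullet\circ)^n$ containing the
first letter. It has $k$ gaps, each of the form $\circ(\bullet\circ)^{j-1}$.
A non-crossing partition having $B$ as a block is maximal if and only if it
is maximal on each gap. Indeed, $B$ separates the gaps from each other, and
the block joining the two ends of a gap separates $B$ from the black letters
inside that gap. Thus $f\star g=\sum_k f_ks^k=f(s)$. The same argument
applies to $\bullet(\circ\bullet)^{n-1}$, where $B$ contains the last letter
and has $k-1$ non-empty gaps. It gives $t=z\sum_kf_ks^{k-1}=z\hat f(s)$.
Exchanging the colours gives $s=z\hat g(t)$. \QED

\section{Centring with respect to the resolvent}

\head{3.1 Notations.} Let $a,b,c$ be as in Theorem 1.2, and put
$f=R_E(\mu_a)$, $g=R_E(\mu_b)$. We may assume that $\A$ is generated by
$1,a,b$, so that $\varphi$ is a trace. We extend $\varphi$ and the $\kappa_n$
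coefficientwise to $\C[[z]]$-multilinear maps on $\A[[z]]$. The trace
property and Eqn.~(\ref{first}) remain valid. Let
\[
W=(1-zc)^{-1}=\sum_{N\ge0}(zc)^N,\qquad w=\varphi(W)=1+M(\mu_c).
\]
The series $w$ has constant term $1$, so we can define
\[
x=a-\frac{\varphi(aW)}{w},\qquad y=b-\frac{\varphi(bW)}{w}.
\]
Only scalars have been subtracted, hence $c=i(xy-yx)$. For the same reason,
by 2.1, the mixed cumulants of $x$ and $y$ vanish, and
$\kappa_n(x)=\kappa_n(a)$, $\kappa_n(y)=\kappa_n(b)$ for $n\ge2$. What has
been gained is that
\begin{equation}\label{centred}
\varphi(xW)=\varphi(Wx)=\varphi(yW)=\varphi(Wy)=0 .
\end{equation}
Finally, define $s,t\in\Theta$ by
\[
s=z^2w\,\varphi(yWy),\qquad t=z^2w\,\varphi(xWx).
\]

\head{3.2 Proposition.} We have
\begin{align}
-iz\,\varphi(xWy)&=f(s), & iz\,\varphi(yWx)&=g(t), \label{off}\\
t&=(zw)^2\,(1+g(t))\,\hat f(s), & s&=(zw)^2\,(1+f(s))\,\hat g(t).
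\label{diag}
\end{align}

\head{Proof.} Let $v$ be one of the letters $x,y$. Expand
\[
xWv=\sum_{N\ge0}x\,(iz\,xy-iz\,yx)^N\,v
\]
into words, and apply (\ref{first}) to each word. Only finitely many terms
contribute to a given power of $z$, so they may be regrouped at will.

Since mixed cumulants vanish, the first block $B$ consists of letters $x$,
which we underline. Besides the initial $x$, and possibly the final $v$, it
contains the $x$ from each of some $k\ge0$ of the factors $iz\,xy-iz\,yx$.
Summing over the numbers of untouched factors before, between and after these
$k$ factors restores $k+1$ copies of $W$. So $\varphi(xWv)$ is a sum over the
patterns
\[
\ux\,W\,d_1\,W\,d_2\cdots W\,d_k\,W\,v,\qquad
k\ge0,\quad d_j\in\{\,iz\,\ux y,\ -iz\,y\ux\,\},
\]
where $v$ may also be underlined if it is $x$. A pattern contributes the
product of its scalars $\pm iz$, of $\kappa_{|B|}(x)$, and of the values of
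$\varphi$ on its gaps, that is, on the stretches which are not underlined.

By (\ref{centred}), a pattern contributes zero if one of its gaps is $Wx$,
$Wy$ or $yW$. If $d_1=-iz\,y\ux$, then the first gap is $Wy$. If $d_j$ and
$d_{j+1}$ are of the same kind, then the gap between them is $yW$ or $Wy$.
Hence the $d_j$ must alternate, beginning with $iz\,\ux y$. There are now two
cases, with $n\ge1$ in both.

a) $k=2n-1$. The pattern ends in $\ux\,yWv$, and $v$ cannot be underlined, as
that would leave the gap $yW$. What remains is
\[
iz\,\bigl(z^2\,\ux\,W\,\ux\;yWy\bigr)^{n-1}\,\ux\,W\,\ux\;yWv,
\quad\text{which contributes}\quad
\kappa_{2n}(a)\,s^{n-1}\,w\cdot iz\,\varphi(yWv).
\]

b) $k=2n-2$. The pattern ends in $\ux\,Wv$, and $v$ must be underlined, as
otherwise the last gap is $Wv$. So this case occurs only for $v=x$, and what
remains is
\[
\bigl(z^2\,\ux\,W\,\ux\;yWy\bigr)^{n-1}\,\ux\,W\,\ux,
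\quad\text{which contributes}\quad
\kappa_{2n}(a)\,s^{n-1}\,w .
\]

Since $\sum_n\kappa_{2n}(a)s^{n-1}=\hat f(s)$, we obtain
\[
\varphi(xWy)=w\hat f(s)\cdot iz\,\varphi(yWy),\qquad
\varphi(xWx)=w\hat f(s)\,\bigl(1+iz\,\varphi(yWx)\bigr).
\]
After multiplication by $-iz$ and by $z^2w$, respectively, these become
\[
-iz\,\varphi(xWy)=f(s),\qquad
t=(zw)^2\,\bigl(1+iz\,\varphi(yWx)\bigr)\,\hat f(s).
\]
Replacing $(a,b)$ by $(b,-a)$ leaves $c$ unchanged, turns $(x,y)$ into
$(y,-x)$, and exchanges $f$ with $g$ and $s$ with $t$. Therefore also
\[
iz\,\varphi(yWx)=g(t),\qquad
s=(zw)^2\,\bigl(1-iz\,\varphi(xWy)\bigr)\,\hat g(t).
\]
The last four equations give (\ref{off}) and (\ref{diag}). \QED

\section{Proof of the commutator formula}

\head{4.1 Proof of Theorem 1.2.} The two equations (\ref{diag}) give two
expressions for $st$:
\begin{equation}\label{st}
(zw)^2\,(1+g(t))\,f(s)\;=\;st\;=\;(zw)^2\,(1+f(s))\,g(t).
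\end{equation}
Hence $f(s)=g(t)$; call this series $m$. Then (\ref{diag}) is the system in
part 2) of Lemma 2.4, with $u=(zw)^2(1+m)$, and so
\[
m=(f\star g)\bigl((zw)^2(1+m)\bigr).
\]
By part 1) of the same lemma, $m=(f\star g\star Zeta)\bigl((zw)^2\bigr)$.

On the other hand, $W-1=zcW$. Using (\ref{RM}), the trace property and
(\ref{off}), we get
\[
[R(\mu_c)](zw)=w-1=z\,\varphi(cW)
=iz\,\varphi(yWx)-iz\,\varphi(xWy)=2m .
\]
The series $zw=z+\cdots$ is invertible under composition, so it follows that
\[
[R(\mu_c)](z)=2\,(f\star g\star Zeta)(z^2).
\]
The coefficients of even order give (\ref{main}). Those of odd order show
that the odd cumulants of $c$ vanish. By (\ref{mc}) its odd moments vanish
too, since every partition of a set of odd size has a block of odd size.
\QED

\head{4.2 Remarks.}

1) If $a$ and $b$ have non-zero variances, then $f$ and $g$ have inverses
under composition. As $w=1+2m$, Eqn.~(\ref{st}) then reads
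\[
z^2=\frac{f^{\langle-1\rangle}(m)\;g^{\langle-1\rangle}(m)}
{m\,(1+m)\,(1+2m)^2},\qquad m=\tfrac12 M(\mu_c).
\]
This is the analytic form of the theorem (\cite{NS98}, Corollary 1.4). It is
thus obtained without 2.3 and 2.4, which serve only to translate the result
into the language of $\star$.

2) The anti-commutator $ab+ba$ is not invariant under shifts, so the centring
is not available for it. If $a$ and $b$ are even, however, then $\varphi$
vanishes on all words of odd length in $a,b$, and (\ref{centred}) holds for
$W=(1-z(ab+ba))^{-1}$ with $x=a$, $y=b$. The proof then goes through with
both $iz$ and $-iz$ replaced by $z$, and with the symmetry
$(a,b)\mapsto(b,a)$. This recovers Proposition 1.10 of \cite{NS98}: for even
free $a,b$, the elements $ab+ba$ and $i(ab-ba)$ have the same distribution.

\end{document}
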